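\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{defi}[thm]{Definition}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
  \newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{E\lowercase{igenvalues of rectangular} T\lowercase{oeplitz matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Schmidt--Spitzer and Hirschman describe the spectrum of a large banded Toeplitz matrix. We extend them to rectangular matrices with several spectral parameters. The limit set conjectured by Alexandersson and Shapiro is correct for non-resonant and for multihermitian symbols, but not in general.
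\end{abstract}
\maketitle

\section{Introduction}
Let $c(t)=\sum_{j=-k}^{l}c_jt^j$ be a Laurent polynomial with $k,l\geq1$ and $c_{-k}c_l\neq0$. It is the symbol of the $m\times m$ Toeplitz matrices $(c_{j-i})$. If $c$ is real on the unit circle $\T$, then by Szeg\H{o}'s theorem the eigenvalues are distributed, as $m\to\infty$, like the values of $c$ on $\T$. For general $c$ the answer involves the roots $\alpha_1,\dots,\alpha_{k+l}$ of $t^k(c(t)-x)$, ordered by increasing modulus. Schmidt and Spitzer \cite{SS} proved that the eigenvalues accumulate exactly on the curve $|\alpha_k|=|\alpha_{k+1}|$. Hirschman \cite{Hi} found their limiting distribution, which is $dd^c\log|\alpha_{k+1}\cdots\alpha_{k+l}|$. Here $dd^c$ is normalized by $dd^c\log|z|=\delta_0$.

We study the same question for matrices of size $m\times(m+n)$. Fix $n\geq1$ and assume $l\geq n+1$. We identify $x\in\C^{n+1}$ with the polynomial $x(t)=x_0+\dots+x_nt^n$ and put
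\[
 f(t)=\sum_jf_jt^j=c(t)-x(t),\qquad Q(t)=t^kf(t).
\]
The point $x$ is an \emph{eigenvalue} if the matrix
\begin{equation}\label{equ:matrix}
 (f_{j-i})_{0\leq i<m,\ 0\leq j<m+n}
\end{equation}
has rank less than $m$. The set $E_m$ of eigenvalues has $\binom{m+n}{n+1}$ points counted with multiplicity \cite{ShSh,AS}. We denote by $\mu_m$ the corresponding probability measure. (If $c$ had no terms of negative degree, or none of degree larger than $n$, then $E_m$ would be a single point.)

Let $\alpha_1,\dots,\alpha_d$, $d=k+l$, be the roots of $Q$, again ordered by increasing modulus, and set
\begin{gather*}
 C=\{x\in\C^{n+1}:\ |\alpha_k|=|\alpha_{k+1}|=\dots=|\alpha_{k+n+1}|\},\\
 G_s(x)=\log|c_l\,\alpha_{k+s+1}\cdots\alpha_d|,\qquad s=0,\dots,n.
\end{gather*}
Alexandersson and Shapiro \cite{AS} conjectured that $C$ is the limit set of $E_m$ for every symbol. They call $c$ \emph{multihermitian} if $c_j=\bar c_{n-j}$ for all $j$. For such symbols they also conjectured that $C$ lies in the real subspace
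\[
 H=\{x\in\C^{n+1}:\ x_s=\bar x_{n-s}\text{ for all }s\}.
\]

To state the answer we need some notation from interpolation. For $t_0,\dots,t_n\in\C^*$ let $X(t_0,\dots,t_n)\in\C^{n+1}$ be the polynomial of degree at most $n$ that agrees with $c$ at these nodes, counted with multiplicity. The divided difference $c[\beta_0,\dots,\beta_{n+1}]$ vanishes exactly when some polynomial of degree at most $n$ agrees with $c$ at all $n+2$ nodes $\beta_i$.

\begin{defi}\label{def:res}
A resonance of $c$ is a point $\omega\in\T^{n+2}$ such that $c[\rho\omega_0,\dots,\rho\omega_{n+1}]=0$ for all $\rho\in\C^*$. We denote by $R$ the set of all points $X(\rho\omega_0,\dots,\rho\omega_n)$, where $\omega$ is a resonance and $\rho\in\C^*$.
\end{defi}

There are no resonances if $c_{-1}\neq0$ or $c_{n+1}\neq0$, and $R$ always lies in an algebraic hypersurface; see Appendix \ref{sec:reslocus}. The main theorem holds without any genericity assumption.

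\begin{thm}\label{thm:main}
For every symbol $c$ the measures $\mu_m$ converge weakly to the mixed Monge--Amp\`ere measure
\[
 \mu=dd^cG_0\wedge\dots\wedge dd^cG_n,
\]
and the support of $\mu$ is the closure of $C\setminus R$. If $c$ has no resonances, then $E_m$ converges to $C$ in the Hausdorff metric.
\end{thm}

In the multihermitian case both conjectures hold, whether or not there are resonances, and the limit has the same form as in Szeg\H{o}'s theorem.

\begin{thm}\label{thm:herm}
Let $c$ be multihermitian. Then $E_m\subset H$ for all $m$, and $C=X(\T^{n+1})\subset H$. The measures $\mu_m$ converge weakly to the image under $X$ of the Haar measure of $\T^{n+1}$, and $E_m$ converges to $C$ in the Hausdorff metric.
\end{thm}

For general symbols the resonances cannot be ignored.

\begin{prop}\label{prop:counter}
Let $n=1$ and $c(t)=t^4-3t^3-8t^{-2}$. The point $(-6,-2)$ belongs to $C$, but has a neighbourhood that is disjoint from $E_m$ for all large $m$.
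\end{prop}

The closest earlier work is \cite{AS}. It is shown there that the limit set is contained in $C$, and that it equals $C$ when $k=1$ and $l=n+1$, where the minors of \eqref{equ:matrix} are multivariate Chebyshev polynomials. Xu \cite{Xu} studied real eigenvalues of matrices close to this case, in connection with Gaussian cubature. We know of no earlier result on the reverse inclusion, or on the limiting measure, for wider bands. Recent work on rectangular problems, such as \cite{HKP,VDD}, concerns computation and perturbation theory at fixed size.

Our starting point is an idea of Felder and Willwacher \cite{FW}. They attach to an eigenvector $v$ of a rectangular multiparameter problem the rank one tensor $v\otimes\dots\otimes v$. An inner product with a Vandermonde weight makes these tensors orthogonal, and its definiteness makes the eigenvalues real. We use the same tensors with the squared Vandermonde weight on the torus. They become joint eigenvectors of commuting Toeplitz operators with symbols $X_0,\dots,X_n$. This leads to Theorem \ref{thm:herm}, and it controls the dependence of $E_m$ on $c$ well enough to pass from generic symbols to all symbols in Theorem \ref{thm:main}.

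\begin{rem}
For a resonant symbol that is not multihermitian, the limit points of $E_m$ include $\supp\mu$ and lie in $C$. We do not determine in general which of the remaining points of $C$ are limit points. They all belong to $R$ and carry no mass in the limit.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:examples} contains two examples. In section \ref{sec:rankone} we construct the commuting operators and prove Theorem \ref{thm:herm}. Section \ref{sec:measure} is devoted to the measure $\mu$ and its support. The convergence of $\mu_m$ and Proposition \ref{prop:counter} are proved in section \ref{sec:conv}. The facts we use from pluripotential theory are listed in Appendix \ref{sec:MA}.

\section{Examples: The Chebyshev symbol and a resonant symbol}\label{sec:examples}

\subsection{A divisibility condition}
A left null vector of \eqref{equ:matrix} is a polynomial $v\neq0$ of degree less than $m$ such that
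\begin{equation}\label{equ:eig}
 \text{the coefficients of $t^0,\dots,t^{m+n-1}$ in $fv$ vanish.}
\end{equation}
We call $v$ an eigenvector. Put $N=m+n+k$. Then \eqref{equ:eig} says that $Qv=p+t^Nq$ with $\deg p<k$ and $\deg q<l-n$. We obtain the following criterion.

\begin{lemma}\label{lem:div}
A point $x$ lies in $E_m$ if and only if $Q$ divides $p+t^Nq$ for some polynomials $p,q$, not both zero, with $\deg p<k$ and $\deg q<l-n$. \hfill\qed
\end{lemma}

\subsection{The Chebyshev symbol}\label{sec:cheb}
Let $c=t^{-1}+t^{n+1}$; compare \cite{AS} and \cite[Appendix B]{FW}. As $x$ varies, $Q$ runs through the monic polynomials of degree $n+2$ with $Q(0)=1$. The polynomials $p,q$ are constants. Hence $x$ is an eigenvalue if and only if the roots of $Q$ are distinct and have the same $N$-th power. The eigenvector is unique up to a factor.

An ordered tuple of such roots is obtained by choosing the ratios to the first root in $(N-1)\cdots(N-n-1)$ ways, and then the first root in $n+2$ ways. Dividing by $(n+2)!$ we find $\binom{N-1}{n+1}=\binom{m+n}{n+1}$ distinct eigenvalues.

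\subsection{A resonant symbol}\label{sec:resex}
Let $n=1$ and $c=t^4-3t^3-8t^{-2}$, so that $k=2$ and $l=4$. Along the curve $x=(-3\sigma,\sigma-8/\sigma)$ we have
\begin{equation}\label{equ:factor}
 Q=(t^3-\sigma)(t^3-3t^2+8/\sigma).
\end{equation}
Thus the cube roots of unity form a resonance. For $\sigma=2$ we get $x=(-6,-2)$ and
\[
 Q=(t+1)(t^3-2)(t-2)^2.
\]
Here $|\alpha_1|<|\alpha_2|=|\alpha_3|=|\alpha_4|<|\alpha_5|$, and this persists for $\sigma$ near $2$. So $C$ contains a piece of a complex curve. We will see in section \ref{sec:counter} that the eigenvalues do not fill it.

\section{Rank one tensors and commuting operators}\label{sec:rankone}

\subsection{Definitions}
Let $\mS$ be the vector space of all Laurent polynomials with exponents in $[-k,l]$. The set $E_m=E_m(c)$ and the map $X$ are defined for all $c\in\mS$. By Cramer's rule the components $X_s$ are symmetric Laurent polynomials in $t_0,\dots,t_n$, linear in $c$.

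Let $\pi$ be the orthogonal projection of $L^2(\T)$ onto the polynomials of degree less than $m+n$, and let $\Pi=\pi^{\otimes(n+1)}$. Denote by $\mH\subset L^2(\T^{n+1})$ the space of antisymmetric functions in the image of $\Pi$. Its dimension is $\binom{m+n}{n+1}$. We define operators on $\mH$ by
\[
 \Gamma_s\psi=\Pi(X_s\psi),\qquad s=0,\dots,n.
\]
To a polynomial $v\neq0$ of degree less than $m$ we attach the non-zero vector
\[
 \psi_v=\det\big(t_i^jv(t_i)\big)_{i,j=0}^n=v(t_0)\cdots v(t_n)\prod_{i<j}(t_j-t_i)\in\mH.
\]
This is the rank one tensor of \cite{FW} multiplied by the Vandermonde determinant. The $\Gamma_s$ are a form of Atkinson's operator determinants \cite{At} on symmetric tensors; see also \cite{HKP}.

\subsection{Properties}

\begin{prop}\label{prop:comm}
For every $c\in\mS$ the operators $\Gamma_0,\dots,\Gamma_n$ commute, and their joint spectrum is $E_m(c)$. For $c$ outside an algebraic hypersurface all joint eigenvalues are simple.
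\end{prop}
\begin{proof}
Let $v$ be an eigenvector with eigenvalue $x$. The polynomial $X(t_0,\dots,t_n)-x$ interpolates $f$. By Cramer's rule, $(X_s-x_s)\psi_v$ is therefore the determinant obtained from $\psi_v$ by replacing the column $t_i^sv(t_i)$ with $f(t_i)v(t_i)$. The projection $\Pi$ acts on this determinant by applying $\pi$ to each column, and $\pi(fv)=0$ by \eqref{equ:eig}. Hence
\begin{equation}\label{equ:joint}
 \Gamma_s\psi_v=x_s\psi_v,\qquad s=0,\dots,n.
\end{equation}

Condition \eqref{equ:eig} consists of $m+n$ equations on the $(m+n)$-dimensional manifold $\C^{n+1}\times\mathbb{P}^{m-1}$ of pairs $(x,[v])$. For the Chebyshev symbol it has $\dim\mH$ isolated solutions with distinct $x$, by section \ref{sec:cheb}. Isolated solutions of such a system persist under perturbation. So for all $c$ in a non-empty open subset of $\mS$, the vectors $\psi_v$ give a basis of joint eigenvectors with distinct eigenvalues.

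On this open set the $\Gamma_s$ commute, and every maximal minor of \eqref{equ:matrix} vanishes when $\Gamma_s$ is substituted for $x_s$. These are polynomial identities in $c$, so they hold on all of $\mS$. It follows that every joint eigenvalue lies in $E_m(c)$. The converse is \eqref{equ:joint}. For the last claim, take the discriminant of the characteristic polynomial of a generic linear combination of the $\Gamma_s$.
\end{proof}

The multiplicity of a point of $E_m$ is the number of eigenvalues into which it splits under a generic perturbation. It thus equals its algebraic multiplicity as a joint eigenvalue. Writing $\mu_m^c$ for $\mu_m$ when the symbol varies, we have for every polynomial $P$
\begin{equation}\label{equ:trace}
 \int P\,d\mu_m^c=\frac{\tr P(\Gamma_0,\dots,\Gamma_n)}{\dim\mH}.
\end{equation}

\begin{lemma}\label{lem:dep}
\begin{enumerate}
\item[(i)] The sets $E_m(c)$ are bounded, uniformly in $m$ and locally uniformly in $c$.
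\item[(ii)] Let $D\subset\mS$ and $U\subset\C^{n+1}$ be open sets with $E_m(c)\subset U$ for all $c\in D$. If $u$ is continuous and plurisubharmonic on $U$, then so is $c\mapsto\int u\,d\mu_m^c$ on $D$.
\item[(iii)] For every polynomial $P$ we have $\int P\,d\mu_m\to\int_{\T^{n+1}}P(X)$, where the torus carries its Haar probability measure.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) follows from $\|\Gamma_s\|\leq\max_{\T^{n+1}}|X_s|$.

(ii) By (i) and \eqref{equ:trace}, the eigenvalues with their multiplicities depend continuously on $c$. Outside a hypersurface they are simple, hence locally holomorphic. A continuous function that is plurisubharmonic outside a hypersurface is plurisubharmonic.

(iii) Compute the trace in the orthogonal basis $t^{j_0}\wedge\dots\wedge t^{j_n}$, where $0\leq j_0<\dots<j_n<m+n$. Suppose the distances of the $j_i$ from each other, and from $0$ and $m+n$, exceed a constant depending only on $P$, $k$ and $l$. Then the diagonal entry of $P(\Gamma)$ is the constant term of $P(X)$. The other $O(m^n)$ diagonal entries are bounded.
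\end{proof}

From now on we again assume $c_{-k}c_l\neq0$. The next lemma is the inclusion proved in \cite{AS}, with the uniformity that we will need.

\begin{lemma}\label{lem:excl}
Suppose that $x^*\notin C$ for the symbol $c^*$. Then there is a neighbourhood of $(c^*,x^*)$ on which $x\notin E_m(c)$ for all large $m$.
\end{lemma}
\begin{proof}
There is an index $a$ with $k\leq a\leq k+n$ and $|\alpha_a|<|\alpha_{a+1}|$. The substitution $t\mapsto\rho t$ rescales the coefficients of $c$ and $x$ and preserves \eqref{equ:eig}, so we may assume $|\alpha_a|<1<|\alpha_{a+1}|$. Near $(c^*,x^*)$ write $Q=c_lQ_-Q_+$, where the monic factors $Q_-$ and $Q_+$ have their roots inside and outside $\T$ respectively. Multiplication by $t^N$ modulo $Q_-$ and multiplication by $t^{-N}$ modulo $Q_+$ have norm $O(\theta^N)$ for some $\theta<1$, uniformly on a neighbourhood.

Let $Q$ divide $p+t^Nq$ as in Lemma \ref{lem:div}. Since $\deg p<\deg Q_-$, the polynomial $p$ is the remainder of $-t^Nq$ modulo $Q_-$. Since $\deg q<\deg Q_+$, the polynomial $q$ is the remainder of $-t^{-N}p$ modulo $Q_+$. Hence $\|p\|=O(\theta^N)\|q\|$ and $\|q\|=O(\theta^N)\|p\|$. For large $m$ this forces $p=q=0$.
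\end{proof}

\subsection{Multihermitian symbols, and the proof of Theorem \ref{thm:herm}}
Let $c$ be multihermitian, that is, $c(t)=t^n\overline{c(1/\bar t)}$. By uniqueness of interpolation, $X$ maps $\T^{n+1}$ into $H$. Therefore $\Gamma_s^*=\Gamma_{n-s}$. For an eigenvector $v$, equation \eqref{equ:joint} gives
\[
 x_s\|\psi_v\|^2=\langle\Gamma_s\psi_v,\psi_v\rangle=\langle\psi_v,\Gamma_{n-s}\psi_v\rangle=\bar x_{n-s}\|\psi_v\|^2 .
\]
Hence $E_m\subset H$.

On $H$ the complex conjugate of a polynomial in $x$ is again a polynomial in $x$. So polynomials are dense in the continuous functions on compact subsets of $H$. By Lemma \ref{lem:dep}, $\mu_m$ converges to the image of the Haar measure under $X$. This measure has support $X(\T^{n+1})$, which lies in $C$ by Lemma \ref{lem:excl}. It remains to prove that $C\subset X(\T^{n+1})$, since Hausdorff convergence then follows from the same lemma.

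We first show that $C\subset H$. Let $x\notin H$. The function
\[
 \im\big(e^{-\ii n\theta/2}f(e^{\ii\theta})\big)=-\im\big(e^{-\ii n\theta/2}x(e^{\ii\theta})\big)
\]
is not identically zero, and it has at most $n$ zeros in $[0,2\pi)$, counted with multiplicity. Suppose that $Q$ has $a$ roots inside $\T$ and $z$ roots $e^{\ii\theta_1},\dots,e^{\ii\theta_z}$ on $\T$. The real analytic function
\[
 \phi(\theta)=\frac{e^{-\ii n\theta/2}f(e^{\ii\theta})}{\prod_{j=1}^z\sin\frac{\theta-\theta_j}{2}}
\]
does not vanish, and its argument increases by $\pi(2a-2k+z-n)$ on $[0,2\pi]$. Its imaginary part has at most $n-z$ zeros in $[0,2\pi)$. Hence $|2a-2k+z-n|\leq n-z$, which means $a\geq k$ and $a+z\leq k+n$. So $|\alpha_k|<1<|\alpha_{k+n+1}|$ and $x\notin C$.

Now let $x\in C\subset H$. The roots of $Q$ are symmetric under $\alpha\mapsto1/\bar\alpha$, and $d=2k+n$. Thus $|\alpha_k\alpha_{k+n+1}|=1$, and $\alpha_k,\dots,\alpha_{k+n+1}$ all lie on $\T$. It follows that $x=X(\alpha_k,\dots,\alpha_{k+n})\in X(\T^{n+1})$. \hfill\qed

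\begin{rem}
In this case the $\Gamma_s$ are normal. So the tensors $v(t_0)\cdots v(t_n)$ belonging to distinct eigenvalues are orthogonal for the weight $\prod_{i<j}|t_j-t_i|^2$. This is the counterpart on the circle of the orthogonality relation of \cite{FW}.
\end{rem}

\section{The limiting measure}\label{sec:measure}

\subsection{Mass and density}
The discriminant of $Q$ is not identically zero as a function of $x$, as one sees by varying $x_0$. Where it does not vanish, $G_s$ is locally a maximum of finitely many pluriharmonic functions. Moreover $G_s$ is continuous in $(c,x)$. So it is plurisubharmonic in $x$, and $\mu=\mu^c$ is defined. The labels (P1)--(P4) refer to Appendix \ref{sec:MA}.

\begin{lemma}\label{lem:mass}
The measure $\mu$ is a probability measure carried by $C$. It depends continuously on $c$ and gives no mass to algebraic hypersurfaces.
\end{lemma}
\begin{proof}
The function $G_s$ is pluriharmonic where $|\alpha_{k+s}|<|\alpha_{k+s+1}|$. So everything except the total mass follows from (P1).

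By Vieta's formulas $|c_s-x_s|\leq\binom{d}{k+s}e^{G_s}$. We also have $e^{G_s}\geq|c_l|$ if $|\alpha_{k+s+1}|\geq1$, and $e^{G_s}\geq|c_{-k}|$ otherwise. Finally $e^{G_s}\leq\max_\T|f|$ by Jensen's formula. Hence
\[
 \log^+|x_s|-O(1)\leq G_s(x)\leq\log^+\|x\|+O(1).
\]
Both $\bigwedge_sdd^c\log^+|x_s|$ and $(dd^c\log^+\|x\|)^{n+1}$ have mass one. By (P3), so does $\mu$.
\end{proof}

By Lemma \ref{lem:sigma} there is an algebraic hypersurface $\Sigma\subset\C^{n+1}$ containing $R$ with the following property. Outside $\Sigma$ the roots of $Q$ are simple, and for any $n+2$ of them, say $\beta_0,\dots,\beta_{n+1}$, the map
\[
 \Psi=(\beta_1/\beta_0,\dots,\beta_{n+1}/\beta_0)
\]
is locally biholomorphic. We call $x\in C\setminus\Sigma$ a \emph{regular point} if exactly $n+2$ roots have modulus $|\alpha_k|$. Near a regular point, $\Psi$ always refers to these roots.

\begin{lemma}\label{lem:density}
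Near a regular point, $\mu$ is $(n+1)!$ times the pull-back under $\Psi$ of the Haar measure of $\T^{n+1}$.
\end{lemma}
\begin{proof}
Up to a pluriharmonic function, $G_s$ equals $g_{n+1-s}(\log|\Psi_1|,\dots,\log|\Psi_{n+1}|)$, where $g_j(y)$ is the sum of the $j$ largest of the numbers $0,y_1,\dots,y_{n+1}$. On $(\C^*)^{n+1}$ the measure $\bigwedge_{j=1}^{n+1}dd^cg_j(\log|z|)$ is invariant under the torus and is carried by $\T^{n+1}$. It is therefore a multiple of the Haar measure.

The function $g_j$ is the support function of the Newton polytope of the elementary symmetric polynomial $e_j(1,z_1,\dots,z_{n+1})$. By (P4) the multiple is the mixed volume of these polytopes. This is at most the B\'ezout number $(n+1)!$. It is at least $(n+1)!$, because the solutions of $e_1=\dots=e_{n+1}=0$ are the orderings of the non-trivial $(n+2)$-th roots of unity.
\end{proof}

\begin{lemma}\label{lem:generic}
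For almost every $c\in\mS$ the measure $\mu^c$ is carried by the regular points.
\end{lemma}
\begin{proof}
Among the polynomials of degree $d$ with non-zero constant term, those having $n+3$ roots of equal modulus form a semialgebraic set of real codimension at least $n+2$. The affine spaces $\{t^k(c-x):x\in\C^{n+1}\}$ are the fibres of a linear projection, and have real dimension $2n+2$. So for almost every $c$ the non-regular points of $C\setminus\Sigma$ lie in a semialgebraic set of real dimension at most $n$.

Outside $\Sigma$ the $G_s$ are locally Lipschitz. By (P2), a ball of radius $r$ there has mass $O(r^{n+1})$, locally uniformly. Hence this set has mass zero. So does $\Sigma$, by Lemma \ref{lem:mass}.
\end{proof}

\subsection{The support}

\begin{prop}\label{prop:supp}
For every symbol, $\supp\mu$ is the closure of $C\setminus R$.
\end{prop}
\begin{proof}
The measure $\mu$ is carried by $C$ and $\mu(R)=0$. So it suffices to show that every $x^*\in C\setminus R$ belongs to $\supp\mu$.

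Let $\beta_1,\dots,\beta_r$, with $r\geq n+2$, be all the roots of modulus $|\alpha_k|$ at $x^*$, listed with multiplicity. For $x$ near $x^*$ they stay apart from the other roots, and their symmetric functions are holomorphic. Let $\rho(x)$ be a holomorphic $r$-th root of $\beta_1\cdots\beta_r$. Put $\gamma_i=\beta_i/\rho$ and $e_j(x)=e_j(\gamma_1,\dots,\gamma_r)$.

Up to a pluriharmonic function, $G_s$ equals the sum $u_s$ of the $j_s$ largest numbers $\log|\gamma_i|$, for some $j_s$ with $1\leq j_s\leq r-1$. Since $\prod\gamma_i=1$, each $u_s$ is non-negative and vanishes exactly on
\[
 Z=\{x:\ |\gamma_1|=\dots=|\gamma_r|=1\}.
\]
This set contains $x^*$, and on it $e_{r-j}=\bar e_j$.

The point $x^*$ is isolated in the set where $e_j(x)=e_j(x^*)$ for all $j$. Indeed, on this set the multiset $\{\gamma_i\}$ is constant. As $n+1$ roots determine $x$, distinct points of the set have distinct values of $\rho$. If there were infinitely many, the Laurent polynomial $\rho\mapsto c[\rho\gamma_1,\dots,\rho\gamma_{n+2}]$ would vanish identically, and $x^*$ would lie in $R$.

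Let $B$ be a sufficiently small ball centred at $x^*$, of radius $\varepsilon$. The pluriharmonic function
\[
 \varphi=\eta-\re\sum_{j=1}^{r-1}\big(e_j-e_j(x^*)\big)\big(e_{r-j}-e_{r-j}(x^*)\big)
\]
equals $\eta-\sum_j|e_j-e_j(x^*)|^2$ on $Z$. So for small $\eta>0$ it is negative on $Z\cap\partial B$. For large $M$, each of the functions
\[
 w_s=\max(\varphi,Mu_s)-Mu_s\geq0
\]
then has compact support in $B$, and $w_s(x^*)=\eta$.

Put $T_0=1$ and $T_{s+1}=dd^cu_s\wedge T_s$, so that $T_{n+1}=\mu$ near $x^*$. We show by induction that $x^*\in\supp T_s$. Suppose this holds for some $s\leq n$, but $T_{s+1}$ vanishes near $x^*$. Choose $B$ so small that $T_{s+1}=0$ on $B$. Then
\[
 dd^c(w_sT_s)=dd^c\max(\varphi,Mu_s)\wedge T_s\geq0 .
\]
Pair this compactly supported current with $(\|x-x^*\|^2-\varepsilon^2)(dd^c\|x\|^2)^{n-s}$. The result is
\[
 \int_Bw_s\,T_s\wedge(dd^c\|x\|^2)^{n+1-s}\leq0 .
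\]
This is impossible, since $w_s\geq0$, $w_s(x^*)>0$ and $x^*\in\supp T_s$.
\end{proof}

\section{Convergence of the eigenvalues}\label{sec:conv}

\subsection{Local equations}
For $n=0$ the following lemma expresses the familiar fact that two terms dominate in Widom's formula for Toeplitz determinants; see \cite{BG}.

\begin{lemma}\label{lem:local}
Let $x^*\in C$. Suppose that exactly $n+2$ roots $\beta_0,\dots,\beta_{n+1}$ have modulus $|\alpha_k|$ at $x^*$, and that they are simple. Near $x^*$ let $Q_-$ and $Q_+$ be the monic polynomials formed by the $k-1$ smaller and the $l-n-1$ larger roots. Then there are holomorphic functions $S_{i,m}$ on a neighbourhood $U$ of $x^*$, converging uniformly to
\[
 S_i=\frac{Q_-(\beta_i)\,Q_+(\beta_0)}{Q_+(\beta_i)\,Q_-(\beta_0)},
\]
such that for large $m$ the eigenvalues in $U$ are the solutions of
\begin{equation}\label{equ:bethe}
 (\beta_i/\beta_0)^N=S_{i,m}(x),\qquad i=1,\dots,n+1.
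\end{equation}
\end{lemma}
\begin{proof}
After rescaling $t$ we may assume $|\beta_i(x^*)|=1$. Choose $\theta<1$ and $U$ so that $\theta<|\beta_i|<\theta^{-1}$ on $U$, and so that $t^N$ modulo $Q_-$ and $t^{-N}$ modulo $Q_+$ are operators of norm $O(\theta^{2N})$ there.

In Lemma \ref{lem:div} write $p=aQ_-+p_1$ and $q=bQ_++q_1$, with constants $a,b$ and remainders $p_1,q_1$. Divisibility of $p+t^Nq$ by $Q_-Q_+$ means
\[
 p_1=-\big(t^N(bQ_++q_1)\bmod Q_-\big),\qquad q_1=-\big(t^{-N}(aQ_-+p_1)\bmod Q_+\big).
\]
For large $m$ this linear system has a unique solution $(p_1,q_1)$. It is linear in $(a,b)$, with coefficients that are holomorphic in $x$ and of size $O(\theta^{2N})$. The remaining conditions $p(\beta_i)+\beta_i^Nq(\beta_i)=0$ become
\[
 a\big(Q_-(\beta_i)+O(\theta^N)\big)+b\,\beta_i^N\big(Q_+(\beta_i)+O(\theta^N)\big)=0,\qquad i=0,\dots,n+1,
\]
with holomorphic error terms. They have a solution $(a,b)\neq0$ if and only if the ratio of the two coefficients is independent of $i$. This is \eqref{equ:bethe}.
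\end{proof}

\subsection{Almost every symbol}

\begin{prop}\label{prop:ae}
For almost every $c\in\mS$ the measures $\mu_m^c$ converge weakly to $\mu^c$.
\end{prop}
\begin{proof}
Near a regular point we use $w=\log\Psi$ as coordinates. On a small neighbourhood we may choose logarithms $\log S_m=(\log S_{i,m})_i$ that are bounded, together with their first derivatives, uniformly in $m$. Then \eqref{equ:bethe} reads
\[
 w=\frac{2\pi\ii\,j+\log S_m(w)}{N},\qquad j\in\Z^{n+1}.
\]
Let $2\pi\ii j/N$ lie in a fixed compact part of the neighbourhood. For large $m$ the contraction principle gives a solution at distance $O(1/N)$ from this point. Different $j$ give different solutions.

The number of all eigenvalues is asymptotic to $N^{n+1}/(n+1)!$. By Lemma \ref{lem:density}, every weak limit $\nu$ of a subsequence of $\mu_m$ therefore satisfies $\nu\geq\mu$ near each regular point. If $c$ is as in Lemma \ref{lem:generic}, this gives $\nu\geq\mu$ everywhere. Both are probability measures, so they coincide.
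\end{proof}

\subsection{Every symbol, and the proof of Theorem \ref{thm:main}}
For special symbols, for example multihermitian ones, non-regular points can carry positive mass. We treat them by averaging over nearby symbols. The tool is a family of bounded plurisubharmonic functions with large Levi form, a device familiar from the work of Catlin and Sibony; see \cite{Si}.

Fix a symbol $c^*$, and let $C$, $\Sigma$ and the $\alpha_i$ refer to it. By Lemma \ref{lem:dep} there is a closed ball $B\subset\C^{n+1}$ that contains $E_m(c)$ for all $m$ and all $c$ near $c^*$. For $0<\delta\leq1$ put
\[
 \Phi_\delta(x)=\sum_{i<j}\sqrt{\delta^2+\big(\log|\alpha_i/\alpha_j|\big)^2}.
\]
This function is continuous. Outside $\Sigma$ it is a sum of smooth convex functions of pluriharmonic functions. So it is plurisubharmonic on $\C^{n+1}$. On $B$ we have $0\leq\Phi_\delta\leq A$, with $A$ independent of $\delta$.

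At a point of $C\setminus\Sigma$ there are $n+2$ roots $\beta_0,\dots,\beta_{n+1}$ of equal modulus. The Levi form of $\Phi_\delta$ at this point is at least
\begin{equation}\label{equ:levi}
 \frac1{4\delta}\sum_{i=1}^{n+1}\big|d\log(\beta_i/\beta_0)\big|^2 .
\end{equation}
By the choice of $\Sigma$, the sum in \eqref{equ:levi} is positive definite, uniformly on compact subsets of $C\setminus\Sigma$.

Let $\chi$ be a smooth real function with compact support in $\C^{n+1}\setminus\Sigma$, and let $\varepsilon>0$. By \eqref{equ:levi}, for small $\delta$ both functions $\varepsilon\Phi_\delta\pm\chi$ are strictly plurisubharmonic at the points of $C\cap\supp\chi$. They are also plurisubharmonic outside $\supp\chi$. So they are plurisubharmonic on an open set $U\supset C$.

Apply Lemma \ref{lem:excl} to the points of the compact set $B\setminus U$. We find that $E_m(c)\subset U\cap B$ for all large $m$ and all $c$ near $c^*$. By Lemma \ref{lem:dep}(ii), the two functions
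\[
 c\mapsto\int(\varepsilon\Phi_\delta\pm\chi)\,d\mu_m^c
\]
are plurisubharmonic there. For any small ball $D\subset\mS$ centred at $c^*$, their submean value inequalities give
\[
 \bigg|\int\chi\,d\mu_m^{c^*}-\frac1{\operatorname{vol}D}\int_D\Big(\int\chi\,d\mu_m^c\Big)dc\,\bigg|\leq\varepsilon A .
\]
Let $m\to\infty$, using Proposition \ref{prop:ae} and dominated convergence. Then shrink $D$, using the continuity of $c\mapsto\mu^c$. Finally let $\varepsilon\to0$. We obtain
\[
 \int\chi\,d\mu_m^{c^*}\to\int\chi\,d\mu^{c^*}.
\]

Thus every weak limit of a subsequence of $\mu_m^{c^*}$ agrees with $\mu^{c^*}$ outside $\Sigma$. The complement of $\Sigma$ already has $\mu^{c^*}$-mass one, so the two measures are equal. This proves the convergence. The support was found in Proposition \ref{prop:supp}.

If there are no resonances, then $\supp\mu=C$. So every open set that meets $C$ meets $E_m$ for all large $m$. Together with Lemmas \ref{lem:dep}(i) and \ref{lem:excl}, this gives convergence in the Hausdorff metric. \hfill\qed

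\subsection{Proof of Proposition \ref{prop:counter}}\label{sec:counter}
We saw in section \ref{sec:resex} that $x^*=(-6,-2)$ lies in $C$ and satisfies the hypotheses of Lemma \ref{lem:local}. Put $b=2^{1/3}$ and $\zeta=e^{2\pi\ii/3}$. At $x^*$ we have
\[
 \beta_i=b\zeta^i,\qquad Q_-=t+1,\qquad Q_+=(t-2)^2 .
\]
The values $s_i=S_i(x^*)$ are algebraic numbers. We have $|s_1|<1$, because $|b\zeta+1|<b+1$ and $|b\zeta-2|>2-b$.

Near $x^*$ use the coordinates $(\sigma,u)$ defined by $x=(-3\sigma+u,\ \sigma-8/\sigma)$. By \eqref{equ:factor} the ratios $\beta_i/\beta_0$ are constant on $u=0$. Hence
\[
 \beta_i/\beta_0=\zeta^i\exp\big(u\,L_i(\sigma,u)\big),\qquad i=1,2,
\]
with holomorphic functions $L_i$. At $x^*$, for each of the three roots $\beta$ of $t^3-2$,
\[
 \frac{\partial\log\beta}{\partial u}=\frac{\beta}{Q'(\beta)}=\frac1{18(\beta-1)}=\frac{\beta^2+\beta+1}{18}.
\]
So the values $\lambda_i=L_i(2,0)$ are
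\[
 \lambda_1=-\frac{b^2+b}{12}+\ii\,\frac{\sqrt3\,(b-b^2)}{36},\qquad\lambda_2=\bar\lambda_1 .
\]
In particular $\lambda_2/\lambda_1$ is algebraic and not real.

Suppose that $x^*$ is the limit of eigenvalues $(\sigma_m,u_m)\in E_m$ along some sequence of sizes $m\to\infty$. Cubing \eqref{equ:bethe} we get
\[
 \exp\big(3Nu_m\,L_i(\sigma_m,u_m)\big)\to s_i^3,\qquad i=1,2.
\]
The real parts of the two exponents are bounded, and $\lambda_1,\lambda_2$ are linearly independent over $\R$. So $Nu_m$ is bounded. A limit point $\xi$ of $3Nu_m$ satisfies
\[
 e^{\xi\lambda_1}=s_1^3,\qquad e^{\xi\lambda_2}=s_2^3,
\]
and $\xi\neq0$ because $|s_1|<1$.

The Gelfond--Schneider theorem (see \cite{Ba}) states that if $z\neq0$ and $\gamma$ is algebraic and irrational, then $e^z$ and $e^{\gamma z}$ are not both algebraic. Taking $z=\xi\lambda_1$ and $\gamma=\lambda_2/\lambda_1$ we reach a contradiction. \hfill\qed

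\appendix

\section{Mixed Monge--Amp\`ere measures}\label{sec:MA}
Let $u$ be a continuous plurisubharmonic function and $T$ a closed positive current. Then $dd^cu\wedge T:=dd^c(uT)$ is again closed and positive. For continuous plurisubharmonic functions $u_0,\dots,u_n$ on an open subset of $\C^{n+1}$, iteration defines a measure $\bigwedge_sdd^cu_s$. It is symmetric and additive in the $u_s$, and invariant under biholomorphic maps. We use the following facts.

\begin{enumerate}
\item[(P1)] The measure is weakly continuous under locally uniform convergence of the $u_s$. It vanishes on any open set where some $u_s$ is pluriharmonic, and it gives no mass to proper analytic subsets \cite{BT}, \cite[Chapter III]{De}.
\item[(P2)] The mass of a ball is at most a constant, depending only on $n$, times the product of the oscillations of the $u_s$ on the concentric ball of twice the radius. This is the Chern--Levine--Nirenberg inequality \cite[Chapter III]{De}.
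\item[(P3)] Let $u_s,v_s$ be continuous plurisubharmonic functions on $\C^{n+1}$ with $v_s\leq u_s+O(1)$ and $u_s\leq\log^+\|x\|+O(1)$. Then the total mass of $\bigwedge_sdd^cv_s$ is at most that of $\bigwedge_sdd^cu_s$ \cite[Theorem 1.16]{BEGZ}.
\item[(P4)] Let $g_0,\dots,g_n$ be the support functions of lattice polytopes in $\R^{n+1}$. The total mass of $\bigwedge_sdd^cg_s(\log|z|)$ on $(\C^*)^{n+1}$ is their mixed volume, normalized to be $1$ for standard simplices; see \cite{PR}. The mixed volume is monotone in the polytopes. It bounds the number of isolated common zeros in $(\C^*)^{n+1}$ of Laurent polynomials with these Newton polytopes \cite{Be}.
\end{enumerate}

\section{The resonant locus}\label{sec:reslocus}
Let $h_j$ be the complete symmetric polynomial of degree $j$ in $n+2$ variables. For $\beta\in(\C^*)^{n+2}$ the divided difference of $c$ is
\begin{equation}\label{equ:divdiff}
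 c[\beta]=\sum_{j>n}c_j\,h_{j-n-1}(\beta)+\frac{(-1)^{n+1}}{\beta_0\cdots\beta_{n+1}}\sum_{j<0}c_j\,h_{-j-1}(\beta_0^{-1},\dots,\beta_{n+1}^{-1}).
\end{equation}
The term containing $c_j$ is homogeneous of degree $j-n-1$. So the set
\[
 W=\{\beta\in(\C^*)^{n+2}:\ c[\rho\beta]=0\text{ for all }\rho\in\C^*\}
\]
is defined by the vanishing of each term separately. Since $h_0=1$, it is empty if $c_{n+1}\neq0$ or $c_{-1}\neq0$. The resonances are the points of $W\cap\T^{n+2}$.

\begin{lemma}\label{lem:sigma}
There is an algebraic hypersurface $\Sigma\subset\C^{n+1}$ containing $R$, outside of which the roots of $Q$ are simple and $x\mapsto(\beta_i/\beta_0)_{i=1}^{n+1}$ is locally biholomorphic for every choice of $n+2$ distinct roots $\beta_0,\dots,\beta_{n+1}$.
\end{lemma}
\begin{proof}
We first show that $\dim W\leq n$. On $W$ both $h_{l-n-1}(\beta)$ and $h_{k-1}(\beta^{-1})$ vanish. If $W$ contained a hypersurface, these Laurent polynomials would have a common factor that is not a monomial. The Newton polytope of this factor would be a Minkowski summand of a multiple of the standard simplex of dimension $n+1$, and also of a negative multiple. Every summand of a simplex, other than a point, is positively homothetic to it. As $n+1\geq2$, a simplex is not positively homothetic to its negative, a contradiction.

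The set $R$ lies in the image of $W$ under the regular map $\beta\mapsto X(\beta_0,\dots,\beta_n)$. So it is contained in a hypersurface.

Away from the discriminant of $Q$, form the product of the Jacobians of the maps $(\beta_i/\beta_0)_i$ over all ordered choices of roots. This is a rational function of $x$, and it remains to show that it is not zero. Otherwise one of these maps has constant rank at most $n$ on an open set $U$, so that its fibres in $U$ have positive dimension. Along such a fibre $\beta=(\beta_0,\dots,\beta_{n+1})$ changes only by a scalar factor. This factor is not constant, because $\beta$ determines $x$. Since $c[\beta]=0$, it follows that $\beta(x)\in W$ for all $x\in U$. Then $x\mapsto\beta(x)$ is an injective holomorphic map from $U$ into $W$, which contradicts $\dim W\leq n$.
\end{proof}

\end{document}
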